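\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Solitary and compact shear waves in arbitrary hyperelastic solids,\\ and their inelastic collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct exact solitary shear waves in incompressible solids with Rubin--Rosenau--Gottlieb dispersion, for arbitrary strain energy, anisotropy, pre-strain and direction of propagation. They exist at almost every speed of an explicit interval, and they have compact support if and only if one integral of the dispersive free energy converges. For isotropic solids with linear dispersion we then construct collisions of any number of these waves, and prove that the waves are not solitons. Collisions between non-parallel polarizations are inelastic unless the two velocities are exactly opposite. For the sech wave of Destrade and Saccomandi, overtaking collisions are also inelastic for parallel polarizations, except possibly at finitely many speeds of the slower wave.
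\end{abstract}

\maketitle

Localized waves of permanent form arise when the steepening caused by \textit{nonlinearity} is offset by \textit{dispersion}. An unbounded homogeneous solid has no geometrical length, so its dispersion must be written into the constitutive law. Building on Rosenau's treatment of dense lattices \cite{Ros}, Rubin, Rosenau and Gottlieb (RRG) \cite{RRG} did so by adding a term $\psi_2(\delta)$ to the free energy, where $\delta=\vec D\cdot\vec D$ and $\vec D$ is the stretching tensor.

In 2006 Destrade and Saccomandi \cite{DS06} identified this model as a simple material and found two exact shear waves in an unstrained isotropic solid with a cubic shear response: a sech pulse when $\psi_2\propto\delta$, and a compact wave when $\psi_2\propto\delta^2$. They asked whether these waves are solitons and compactons, and what happens for other constitutive laws. Later work covers equi-biaxial pre-stretch and power-law solids \cite{DS08}, non-smooth shear responses \cite{DGS}, and a related thermodynamic model \cite{RS}. In all these cases the localized waves are linearly polarized and come from a single quadrature. For more general pre-strains, weakly nonlinear reductions have been proposed \cite{DS24}. Inelastic collisions were seen long ago in computations on Boussinesq and complex modified KdV equations \cite{num}. The closest proofs that we know of concern scalar one-way equations \cite{MMM,MM,quartic}.

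This Letter has two purposes. The first is to free the existence result of \cite{DS06} from its constitutive restrictions, and thus to reach solids in which no linearly polarized pulse exists. The second is to answer the soliton question, in the negative. We work throughout with the exact equations of motion.

Consider an incompressible solid of density $\rho$ with a smooth strain energy $\Sigma(\vec F)$; no material symmetry is assumed. The RRG stress to be added to the elastic Cauchy stress is \cite{DS06}
\[
\vec T_2=\rho\psi_2'(\delta)(\vec A_2-\vec A_1^2),
\]
where $\vec A_1,\vec A_2$ are the Rivlin--Ericksen tensors. We take $\psi_2\in C^1[0,\infty)$, smooth with $\psi_2'>0$ for $\delta>0$, and with $\psi_2(0)=0$, $\psi_2(\infty)=\infty$. Given a homogeneous pre-strain $\bar{\vec F}$ and a unit vector $\vec n$, we study the motions
\[
\vec x=\bar{\vec F}\vec X+u(Y,t),\quad Y=\vec n\cdot\bar{\vec F}\vec X,\quad u\cdot\vec n=0 .
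\]
Vectors of the plane orthogonal to $\vec n$ are written in light type. The strain is $U=u_Y$ and the velocity is $v=u_t$. Then $\vec F=(\vec 1+U\otimes\vec n)\bar{\vec F}$, $\delta=|U_t|^2/2$, and $(\vec A_2-\vec A_1^2)\vec n=U_{tt}+|U_t|^2\vec n$.

Let $W(U)$ be $\Sigma(\vec F)$ minus its affine part at $U=0$. Since $\vec F^T\vec n=\bar{\vec F}^T\vec n$, the incremental elastic shear traction is $\nabla W$. The normal equation of motion fixes the pressure, and the other two read
\begin{equation}\label{eom}
U_t=v_Y,\quad \rho v_t=\tau_Y,\quad \tau=\nabla W(U)+\beta(|U_t|)U_{tt},
\end{equation}
with $\beta(s)=\rho\psi_2'(s^2/2)$. We also set $\Psi(s)=\rho\psi_2(s^2/2)$, so that $\Psi'=s\beta$.

A \textit{pulse} is a nonzero solution $U=V(\xi)$, $v=-cV(\xi)$, $\xi=Y-ct$, for which $V$, $V'$ and $\tau$ vanish at infinity. Then $\tau=\rho c^2V$, that is,
\begin{equation}\label{ode}
c^2\beta(c|V'|)V''=\nabla G(V),\quad G=\tfrac12\rho c^2|V|^2-W,
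\end{equation}
where we take $c>0$. We require that $V'$ be locally absolutely continuous and that \eqref{ode} hold almost everywhere, as is the case for the compact wave of \cite{DS06}. Multiplying by $V'$ gives
\begin{equation}\label{first}
\Psi(c|V'|)=G(V).
\end{equation}
A \textit{crest} is a point where $V'=0$ and $V\neq0$. Let $\rho c_0^2>0$ be the larger eigenvalue of $\nabla^2W(0)$, so that $c_0$ is the speed of the faster long infinitesimal shear wave, and put
\[
q(U)=2W(U)/|U|^2,\qquad \rho c_\infty^2=\sup q\le\infty .
\]

Our first result has two parts. (i) \textit{There is an even pulse with a crest for almost every $c\in(c_0,c_\infty)$, and no pulse has a crest when $c>c_\infty$. If $q\to\infty$ as $|U|\to\infty$, there is such a pulse for every $c>c_0$ such that $\rho c^2$ is a regular value of $q$.} (ii) \textit{A pulse with $c>c_0$ has compact support if and only if}
\begin{equation}\label{crit}
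\int_0^1\sqrt{\psi_2(\delta)}\;\delta^{-3/2}\,d\delta<\infty .
\end{equation}
For instance, $\psi_2\propto\delta^m$ gives compact waves exactly when $m>1$, whatever the elasticity.

At a crest $G=0$ by \eqref{first}, so $c\le c_\infty$. For existence, we look for the orbit as a shortest path, in the Jacobi--Maupertuis tradition \cite{geo}. Fix $c\in(c_0,c_\infty)$. Then $G>0$ in a punctured disk about $0$, and $Z_c=\{V\ne0:G\le0\}$ is closed and nonempty. We measure length with the density
\[
s_c(V)=\Psi^{-1}(\max\{G(V),0\}),
\]
and call $d(c)>0$ the distance from $0$ to $Z_c$. Paths are always stopped at their first point in $Z_c$. By Sard's theorem we may assume that $\rho c^2$ is a regular value of $q$, which means that $\nabla G\neq0$ on $\partial Z_c$.

We need a bounded minimizing sequence of paths. This is automatic if $q\to\infty$, because $\{G\ge0\}$ is then bounded. In general we use Struwe's monotonicity argument \cite{Str}. The function $d$ is nondecreasing, hence differentiable at almost every $c$. For such a $c$, take $c_j\downarrow c$ and paths from $0$ to $Z_{c_j}\subset Z_c$ whose $s_{c_j}$-length is at most $d(c)+C(c_j-c)$. Once stopped on $Z_c$, they form a minimizing sequence for $d(c)$, and along them
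\begin{gather*}
\int(s_{c_j}-s_c)\,|dV|\le C(c_j-c),\\
\Psi(s_{c_j})-\Psi(s_c)\ge\rho c\,(c_j-c)|V|^2 .
\end{gather*}
As $\Psi$ is Lipschitz on $[0,1]$, the portions with $|V|\ge1$ and $s_{c_j}\le1$ have bounded Euclidean length. So do the portions with $s_{c_j}>1$. The sequence is therefore bounded.

Parametrize these paths by their $s_c$-length $\ell$. For $\epsilon\le\ell\le d-\epsilon$, the triangle inequality eventually keeps them at distance at least $\epsilon/2$ from $0$ and from $Z_c$. They then lie in a compact subset of $\{G>0\}$, where they are uniformly Lipschitz. A subsequence converges locally uniformly on $(0,d)$. The limit has speed at most one, and its distances to $0$ and to $Z_c$ are at most $\ell$ and $d-\ell$. These bounds must be equalities, so the limit is a geodesic of the smooth metric $s_c^2|dV|^2$ on $\{G>0\}$. It tends to $0$ at one end and approaches $\partial Z_c$ at the other.

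Reparametrize it by $\xi\in(\xi_-,\xi_+)$ so that $c|V'|=s_c$. The geodesic equation becomes $c^2V''=s_c\nabla s_c$. Differentiating $\Psi(s_c)=G$ gives $\beta(s_c)s_c\nabla s_c=\nabla G$, so \eqref{ode} holds.

To treat the ends, note that along any solution of \eqref{ode} the function $g=G(V)$ satisfies
\begin{equation}\label{gpp}
g''=V'\cdot\nabla^2G\,V'+|\nabla G|\,|V''| .
\end{equation}
As $\xi\to\xi_+$ we have $g,g',V'\to0$, while $|\nabla G|$ and $|V''|=|\nabla G|/(c^2\beta)$ stay away from zero. Hence $g''\ge\frac12|\nabla G||V''|\ge\text{const}>0$. It follows that $\xi_+$ is finite and that $V''$ is integrable up to it. We set $\xi_+=0$ and continue $V$ by even reflection.

Near the origin, $\nabla^2G\ge\theta\|\nabla^2G\|$ for some $\theta\in(0,1]$. By \eqref{gpp}, $g'-\theta|\nabla G||V'|$ is then nondecreasing along the left tail. It tends to zero at the left end, so
\begin{equation}\label{tail}
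\theta|\nabla G||V'|\le g'\le|\nabla G||V'| .
\end{equation}
With \eqref{ode} and \eqref{first}, this gives $|V'|'\ge\theta|V''|$. Thus $V''$ is integrable near $\xi_-$, and if $\xi_-$ is finite we may extend $V$ by zero. This proves (i).

The inequalities \eqref{tail} hold on the left tail of every pulse with $c>c_0$, and the right tail is treated by reflection. Since $|\nabla G|$ is comparable to $r=\sqrt g$, we see that $r'$ is comparable to $\Psi^{-1}(r^2)$ wherever $r>0$. So the tails have finite length exactly when $\int_0dr/\Psi^{-1}(r^2)$ converges. By Tonelli's theorem, this is equivalent to the convergence of $\int_0\sqrt{\Psi(s)}\,s^{-2}ds$, which is \eqref{crit}. This proves (ii).

As an illustration, take
\[
\Sigma=C_{10}(I_1-3)+C_{01}(I_2-3)+C_{20}(I_1-3)^2
\]
with positive constants. With $\vec B=\bar{\vec F}\bar{\vec F}^T$ and $B_n=\vec n\cdot\vec B\vec n$, we find
\[
W=C|U|^2+C_{01}U\cdot\vec B^{-1}U+C_{20}(2U\cdot\vec B\vec n+B_n|U|^2)^2 ,
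\]
where $C>0$. Here $q$ is rational and tends to infinity, so pulses exist at all but finitely many $c>c_0$. A pulse polarized along $e$ needs $e^\perp\cdot\nabla W(fe)=0$ for an interval of amplitudes $f$. This forces $e^\perp\cdot\vec B\vec n=e^\perp\cdot\vec B^{-1}e=0$, and then $\vec n$, $\vec B\vec n$ and $\vec B^{-1}\vec n$ are all orthogonal to $e^\perp$. That is impossible when the principal stretches are distinct and $\vec n$ lies in no principal plane. In this generic situation, none of the pulses is linearly polarized.

We now turn to collisions. From here on the solid is isotropic and unstrained, $\Sigma$ is otherwise arbitrary, and $\psi_2\propto\delta$. In suitable units $\rho=\beta=c_0=1$ and $\nabla W=U+N(U)$, where $N$ is smooth, parallel to $U$, and $O(|U|^3)$. The solid of \cite{DS06} corresponds to $N=|U|^2U$, and we call it the \textit{cubic solid}. With $K=(1-\partial_Y^2)^{-1}$, which is convolution with $\frac12e^{-|Y|}$, \eqref{eom} becomes
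\begin{equation}\label{sys}
U_t=v_Y,\quad v_t=\tau_Y,\quad \tau=K[U+N(U)].
\end{equation}
This is an ordinary differential equation in $H^1\times H^2$, and its solutions will be called \textit{motions}.

Pulses are now linearly polarized \cite{DS08}. Those with velocity $|c|>1$ have the form $R=V(Y-ct-y)e$, where $e$ is a unit vector and the scalar profile $V>0$ is even and solves
\begin{equation}\label{prof}
\mathcal AV=N(V),\quad \mathcal A=c^2(\kappa^2-\partial_\xi^2),\quad \kappa=\sqrt{1-c^{-2}} .
\end{equation}
The profile depends smoothly on $c$, and $V=be^{-\kappa|\xi|}+O(e^{-3\kappa|\xi|})$ with $b>0$. We write $M(c)=\int V d\xi$. For the cubic solid, $V=\sqrt{2(c^2-1)}\,\text{sech}\,\kappa\xi$ and $M=\sqrt2\pi|c|$.

We shall use exponential weights, as in \cite{PW}. The free modes of \eqref{sys} are $e^{zY\pm\lambda(z)t}$, with $\lambda(z)=z/\sqrt{1-z^2}$. If $\re z=k\in[0,1)$, write $z=\sin(a+i\zeta)$ with $0\le a<\pi/2$. Then $\sin a\le k$ and
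\[
0\le\re\lambda(z)=\frac{\sin2a}{\cos2a+\cosh2\zeta}\le\tan a\le\lambda(k).
\]
So the free evolution is $O(e^{\lambda(k)|t|})$ in $L^2\times H^1$ with weight $e^{\pm kY}$. Because $N(U)$ is a bounded multiple of $U$, any such norm that is finite at one time stays finite along a motion.

Our second result is that collisions exist. \textit{Take finitely many pulses $R_j$ with distinct velocities $|c_j|>1$ and arbitrary polarizations, and let $0<\gamma<\Lambda=\min_{i\ne j}\kappa_j|c_i-c_j|$. There is a motion, defined for $t\le t_0$, such that $w=U-\sum R_j$ and $\tilde v=v+\sum c_jR_j$ satisfy}
\begin{equation}\label{in}
\|w\|_{H^1}+\|\tilde v\|_{H^2}\le Ce^{\gamma t},
\end{equation}
\textit{and tend to zero in $L^1$ as $t\to-\infty$.} Constructions of this kind are known for other equations \cite{multi}. No stability property of the pulses is assumed here.

By Duhamel's formula we have to solve
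\begin{gather*}
w=\mathcal Mh\equiv-\int_0^\infty\omega\sin(\omega s)\,h(t-s)\,ds,\\
h=N\Big(\sum R_j+w\Big)-\sum N(R_j),
\end{gather*}
where $\omega^2=1-K$. We work in $\mathcal H=e^{\gamma t}H^2(\mathbb R^2)$. The symbol of $\omega\sin\omega s-\sin s$ has $H^1$ norm $O(1+s)$. Hence $e^{-\gamma t}\mathcal Me^{\gamma t}$ is convolution with a finite measure on the $(Y,t)$ plane.

We first invert $1-Q_j\mathcal M$, where $Q_j=N'(R_j)$. In the frame moving at $c=c_j$, a Laplace transform in time turns $\mathcal M$ into the multiplier $\mathcal G_\nu$ with symbol
\begin{equation}\label{symb}
\frac{\lambda(z)^2}{(\nu-cz)^2-\lambda(z)^2},\qquad z\leftrightarrow\partial_\xi .
\end{equation}
On $L^2$, the operator $Q_j\mathcal G_\nu$ is compact, analytic for $\re\nu>0$, and small for large $\re\nu$. By the analytic Fredholm theorem, $1-Q_j\mathcal G_\nu$ is invertible outside a discrete set. We increase $\gamma$ slightly so that the line $\re\nu=\gamma$ avoids these sets.

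Let $\operatorname{Im}\nu\to\pm\infty$ on that line. After conjugation by $\exp(i\xi\operatorname{Im}\nu/c)$, the symbol \eqref{symb} converges uniformly to $-1/[(\gamma-cz)^2+1]$. A null vector of the limit operator would give a solution of $c^2y''+(1+Q_j)y=0$ with $e^{\gamma\xi/c}y\in H^2$. Then $c^2|y'|^2+|y|^2$ tends to zero at one end, and it vanishes identically by Gronwall's lemma, since $Q_j$ is integrable. The limit operator is thus invertible, and the inverses are bounded uniformly along the line. By Plancherel's theorem, $S_j=(1-Q_j\mathcal M)^{-1}$ is bounded on $e^{\gamma t}L^2$. It commutes with translations along the path of the pulse, and $[\partial_\xi,S_j]=S_jQ_j'\mathcal MS_j$, so it is also bounded on $\mathcal H$.

Next we glue these inverses together. Choose cutoffs $\phi_j,\tilde\phi_j$, bounded with all their derivatives, such that $\phi=\sum\phi_j$ equals $1$ for $t\le-1$ and $\tilde\phi_j\phi_j=\phi_j$. We take $\tilde\phi_j$ supported in $t\le-\frac12$, at a positive distance from the lines $Y=c_it$, $i\ne j$. Dilate all the cutoffs by the factor $|t_0|$, and put $Q=\sum Q_j$ and $\mathcal S=\sum\tilde\phi_jS_j\phi_j$. As $t_0\to-\infty$, the operators $[\mathcal M,\tilde\phi_j]$ and $Q_i\tilde\phi_j$ ($i\neq j$) tend to zero in norm. Therefore
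\[
(1-Q\mathcal M)\mathcal S=\phi+\mathcal D,\qquad\|\mathcal D\|\to0 .
\]

Let $\mathcal R(w)=N(\sum R_j+w)-\sum N(R_j)-Qw$. The overlaps of the pulses are $O(|t|e^{\Lambda t})$, so $\phi\mathcal R(0)\to0$ in $\mathcal H$. The Lipschitz constant of $\phi\mathcal R$ on bounded sets also tends to zero, because $H^2(\mathbb R^2)$ is an algebra and the terms of second order in $w$ carry an extra factor $e^{\gamma t}$. The contraction principle now solves
\[
f=-\mathcal Df+\phi\mathcal R(\mathcal M\mathcal Sf).
\]
Then $h=\mathcal Sf$ and $w=\mathcal Mh$ solve our problem for $t\le t_0$. Since $\|h(t)\|_{H^1}\le Ce^{\gamma t}$, Duhamel's formula gives \eqref{in}.

Finally, $N(w)$ equals $w$ times a coefficient whose supremum is integrable in time. We may thus regard Duhamel's formula as a linear Volterra equation with source $h-N(w)$. Its Neumann series converges in every weighted norm in which the source decays, as $t\to-\infty$, at a rate exceeding the free growth rate. The source is localized near the pulses, so this applies to the weights $e^{\pm kY}$ for small $k$, and gives the convergence in $L^1$.

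In the cubic solid these motions continue for all time. Indeed, conservation of energy bounds $\tau$ uniformly, and $(\frac12|U_t|^2+W)_t=\tau\cdot U_t$ then bounds $U$ on finite time intervals.

Our third result shows that no choice of $\Sigma$ turns the pulses into solitons. \textit{Suppose that a motion is continuous in $L^1$ and converges in $H^1\cap L^1$, as $t\to-\infty$, to two pulses with non-parallel polarizations and velocities $c_1>c_2$, where $c_1+c_2\neq0$. Then it does not converge in that sense, as $t\to+\infty$, to two pulses with the same velocities, whatever their shifts and polarizations. In the cubic solid it does not converge to any pair of pulses.}

The vectors $a=\int U\,dY$ and $p=-\int v\,dY$ are conserved. With $u=\int_{-\infty}^YU$, so that $u_t=v$, the angular momentum
\[
J=\int(u\times v+U\times v_Y)\,dY
\]
is conserved too, because
\[
\dot J=-\int U\times(\tau-\tau_{YY})\,dY=-\int U\times\nabla W\,dY=0 .
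\]
Put $a_j=M(c_j)e_j$. Before the collision pulse 1 is on the left, so pulse 2 moves material that is already displaced by $a_1$. Hence
\[
a\times p=(c_2-c_1)\,a_1\times a_2\ne0,\qquad J=-c_2\,a_1\times a_2 .
\]
Mark the outgoing pulses by a plus sign. Their velocities differ since $a\times p\neq0$, say $c_1^+>c_2^+$. Now pulse 2 is on the left, and
\[
a\times p=(c_2^+-c_1^+)\,a_1^+\times a_2^+,\qquad J=c_1^+\,a_1^+\times a_2^+ .
\]
Comparing the two values of $J/(a\times p)$, we obtain
\begin{equation}\label{rule}
c_1c_1^+=c_2c_2^+ .
\end{equation}
For $c_j^+=c_j$ this gives $c_1^2=c_2^2$, which is excluded.

In general, \eqref{rule} makes $(c_1^+,c_2^+)$ a negative multiple of $(c_2,c_1)$, so the sum of the velocities changes sign. But \eqref{sys} also conserves $P=-\int(U\cdot v+U_Y\cdot v_Y)\,dY$. For one pulse of the cubic solid, $P=4c^3\kappa(1+\kappa^2/3)$, which is odd and increasing in $c$. For a pair, $P$ therefore has the sign of the sum of the velocities. This contradiction completes the proof.

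That argument says nothing about parallel polarizations, which obey the scalar equation of \cite{DS06}. Our fourth result covers them, and it does not rely on $L^1$ convergence. \textit{Let $c_1>1$ be a pulse speed at which}
\begin{equation}\label{cond}
\frac{d}{dc}\big[(c-1)M(c)\big]\neq0 ,
\end{equation}
\textit{as is always the case in the cubic solid. For all but finitely many pulse speeds $c_2\in(1,c_1)$, the following holds for all polarizations and all $\gamma$ close enough to $\Lambda$. No two-pulse motion satisfying \eqref{in} converges in $H^1\times H^1$, as $t\to+\infty$, to a finite sum of pulses with velocities at least $c_2$.}

The strategy is that of Martel and Merle \cite{MM}: we show that the interaction leaves a tail which decays too slowly for an elastic outcome. Here that tail travels backwards. Write $c=c_1$, $\kappa=\kappa_1$, $\xi=Y-ct$, and center pulse 1 at $\xi=0$. Put
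\[
\|f\|_k=\|e^{-k\xi}f\|_{L^2},\qquad \nu_k=ck+\lambda(|k|).
\]
With this weight the forward free evolution is $O(e^{\nu_kt})$, and $\mathcal G_\nu$ is bounded and analytic for $\re\nu>\nu_k$. We have $\Lambda=\kappa_2(c-c_2)$, and we define $k_*\in(0,\kappa_2)$ by $\nu_{k_*}=\Lambda$. Suppose that the motion does converge as $t\to+\infty$.

First we show that
\begin{equation}\label{decay}
\|U(t_0)\|_k+\|v(t_0)\|_k<\infty\quad\text{for }0\le k<\kappa_2 .
\end{equation}
The energy density $E=\frac12(|v|^2+|v_Y|^2)+W$ obeys $E_t=(v\cdot\tau)_Y$. Fix $\sigma\in(1,c_2)$ and $\alpha\in(0,\kappa_2)$ with $\sigma(2-\alpha)>2$, and let $\varphi=[1+e^{\alpha(Y-\sigma t+L)}]^{-1}$. By Young's inequality, $K$ has norm at most $2/(2-\alpha)$ on $L^2(|\varphi_Y|dY)$. Hence
\[
\frac{d}{dt}\int\varphi E\ge\int|\varphi_Y|\Big[\sigma E-\frac{|v|^2+|\nabla W|^2}{2-\alpha}\Big].
\]
The bracket is bounded below, and it is nonnegative where $|U|$ is small. For large $t$ it can be negative only within a fixed distance of the outgoing pulses. The right side is thus at least $-Ce^{-\alpha[L+(c_2-\sigma)t]}$. Also, $\int\varphi E\to0$ as $t\to\infty$. We integrate from $t$ to $\infty$, multiply by $e^{\alpha L}$, and let $L\to\infty$. With $\eta=Y-c_2t$, the outcome for all large $t$ is
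\[
\int e^{-\alpha\eta}\big(|U|^2+|v|^2+|v_Y|^2\big)\,dY\le C .
\]

So $e^{-k\eta}(U,v)$ is bounded in $L^2\times H^1$ for $k=\alpha/2$. Since $\lambda(k)<c_2k$ for $0<k<\kappa_2$, the motion equals its Duhamel integral from $t=+\infty$, with source $N(U)$. The inequality
\begin{equation}\label{sob}
|f(Y)|^2\le2\|f\|_{L^2(-\infty,Y)}\|f_Y\|_{L^2}
\end{equation}
gives $|N(U)|\le C\min\{1,e^{\alpha\eta/2}\}|U|$. The integral then lets us increase $k$ by up to $\alpha/2$ at a time, as long as $k<\kappa_2$. This proves \eqref{decay}.

Second, we compute the tail from the incoming side. Fix $k_0$ with $k_0<k_*<2k_0<\kappa_2$, and $m\in(1,2)$ with $m\kappa_2<\kappa$. Take $\gamma$ larger than each of $\nu_{k_0}$, $\Lambda/2$ and $\Lambda-k_0(c-c_2)$. For some $b_2>0$, both $|R_2|^2$ and $R_2-b_2e^{\kappa_2\xi+\Lambda t}e_2$ are $O(e^{m(\kappa_2\xi+\Lambda t)})$. Taylor's formula gives
\begin{gather}
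h=Q_1w+b_2e^{\Lambda t}Q_1e^{\kappa_2\xi}e_2+r,\label{split}\\
|r-N(w)|\le C|R_1|\big(e^{m(\kappa_2\xi+\Lambda t)}+|w|^2\big)+C|R_2||w| .\notag
\end{gather}
For $0\le k\le2k_0$ it follows that
\[
\|r-N(w)\|_k\le C\big(e^{m\Lambda t}+e^{2\gamma t}+e^{[\gamma+k(c-c_2)]t}\big),
\]
and that $\|h-N(w)\|_k\le Ce^{\gamma t}$. The Volterra argument above yields $\|w\|_k+\|\tilde v\|_k\le Ce^{\gamma t}$ whenever $k\ge0$ and $\nu_k<\gamma$. Using $k=k_0$ in \eqref{sob}, we get $|w|^2\le Ce^{2\gamma t}\min\{1,e^{k_0\xi}\}$. Therefore, for some $\Lambda'>\Lambda$,
\[
\|r\|_{\mathcal X}\equiv\|r\|_{k_0}+\|r\|_{2k_0}\le Ce^{\Lambda't} .
\]

Let $\hat h(\nu)=\int_{-\infty}^{t_0}e^{-\nu t}h\,dt$ at fixed $\xi$, and define $\hat w$ likewise. For $\nu_{k_0}<\re\nu<\gamma$, the difference $\mathcal G_\nu\hat h-\hat w$ is the transform of the free evolution issuing from $t_0$, which is analytic for all $\re\nu>\nu_{k_0}$. So \eqref{split} gives
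\begin{equation}\label{lap}
(1-Q_1\mathcal G_\nu)\hat h=\frac{b_2\,Q_1e^{\kappa_2\xi}e_2}{\Lambda-\nu}+\cdots,
\end{equation}
where the omitted terms are analytic in $\mathcal X$ for $\nu_{k_0}<\re\nu<\Lambda'$. As $Q_1\mathcal G_\nu$ is compact on $\mathcal X$, the function $\hat h$ continues meromorphically to that strip.

Now test the equations for $(w,\tilde v)$ against the backward mode $e^{-kY-\lambda t}=e^{-k\xi-\nu_kt}$, with $\lambda=\lambda(k)$. For $k>k_0$ and $\nu_k<\gamma$, we find
\[
\int e^{-kY-\lambda t_0}(\lambda w+k\tilde v)\big|_{t_0}dY=\lambda^2\int e^{-k\xi}\,\hat h(\nu_k)\,d\xi .
\]
By \eqref{decay} the left side is analytic for $0<k<\kappa_2$, so the continuation of the right side has no pole at $k_*$. If $1-Q_1\mathcal G_\Lambda$ is invertible, \eqref{lap} then forces
\begin{equation}\label{Gam}
\Gamma\equiv\int e^{-k_*\xi}H\,d\xi=0,
\end{equation}
where $H=(1-Q_1\mathcal G_\Lambda)^{-1}Q_1e^{\kappa_2\xi}e_2$.

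Third, we show that for all but finitely many $c_2$ the operator is invertible and $\Gamma\neq0$. We use the fixed space $\mathcal Y$ with norm $\|\cdot\|_{-\kappa/2}+\|\cdot\|_\kappa$. It is dense in $\mathcal X$, so invertibility on $\mathcal Y$ implies invertibility on $\mathcal X$, by the Fredholm alternative. Since $Q_1=O(e^{-2\kappa|\xi|})$, the operator $Q_1\mathcal G_\nu$ is compact on $\mathcal Y$ and analytic for $\re\nu>\nu_{-\kappa/2}$, and $\nu_{-\kappa/2}$ is negative. Moreover $\Lambda=c\kappa_2-\lambda(\kappa_2)$, $k_*$ and $Q_1e^{\kappa_2\xi}\in\mathcal Y$ are analytic in $\kappa_2$ near the closed interval $[0,\kappa]$. Invertibility thus fails at only finitely many points of that interval.

In the basis $(e_1,e_1^\perp)$ the matrix $Q_1$ is diagonal, with entries $Q_\parallel=N'(V)$ and $Q_\perp=N(V)/V$. Thus $\Gamma=\text{diag}(\Gamma_\parallel,\Gamma_\perp)e_2$, where each entry is given by the scalar version of \eqref{Gam} and is meromorphic near $[0,\kappa]$. It is enough to show that neither entry vanishes identically. We examine them near $\kappa_2=\kappa$. There $\Lambda$ is a local coordinate, because $\Lambda=0$ and $d\Lambda/d\kappa_2=c-c^3\neq0$, and $k_*=\Lambda/(c+1)+O(\Lambda^2)$.

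Let $Q$ now denote either entry of $Q_1$, with $y=V'$ for $Q_\parallel$ and $y=V$ for $Q_\perp$. By \eqref{prof}, $y$ spans the solutions of $\mathcal Ay=Qy$ that decay at $+\infty$. Since $\mathcal G_0=\mathcal A^{-1}$, the kernel of $1-Q\mathcal G_0$ is spanned by $\mathcal Ay$, and its range is orthogonal to $y$. The source is not in that range:
\[
\int y\,Qe^{\kappa\xi}d\xi=\int e^{\kappa\xi}\mathcal Ay\,d\xi=2c^2\kappa\lim_{\xi\to\infty}e^{\kappa\xi}y\ne0 .
\]
So $H$ has a pole of some order $n\ge1$ at $\Lambda=0$, with leading coefficient $C_0\mathcal Ay$, $C_0\neq0$. Write $f=N(V)=\mathcal AV$, so that $\int f=(c^2-1)M$. In the perpendicular case we obtain at once
\[
\Lambda^n\Gamma_\perp\to C_0(c^2-1)M\neq0 .
\]

In the parallel case $\mathcal Ay=f'$ has zero integral, and we need the next term. From \eqref{symb}, $(\partial_\nu\mathcal G_\nu)\partial_\xi=-\partial_c\mathcal G_0$ at $\nu=0$. Differentiating $V=\mathcal G_0f$ with respect to $\xi$ and $c$, we find
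\[
\mathcal G_\Lambda(f'-\Lambda\partial_cf)=V'-\Lambda\partial_cV+O(\Lambda^2).
\]
Hence $(1-Q\mathcal G_\Lambda)(f'-\Lambda\partial_cf)=O(\Lambda^2)$. Now write
\[
\Lambda^nH=C_0(f'-\Lambda\partial_cf)+\Lambda H_1+O(\Lambda^2).
\]
If $n=1$, then $(1-Q\mathcal G_0)H_1=Qe^{\kappa\xi}$, which is impossible. So $n\ge2$, and $H_1$ is a multiple of $f'$. Consequently
\begin{align*}
\Lambda^n\Gamma_\parallel&=C_0\Big[k_*\int f-\Lambda\,\partial_c\!\int f\Big]+O(\Lambda^2)\\
&=-C_0(c+1)\,\Lambda\,\frac{d}{dc}\big[(c-1)M\big]+O(\Lambda^2).
\end{align*}
By \eqref{cond} this is not identically zero, and the fourth result is proved.

In conclusion, the two waves of \cite{DS06} belong to a family that needs no fine tuning of the elasticity. The strain energy selects the range of speeds, and the dispersive free energy alone decides compactness, through \eqref{crit}. The solitary waves are not solitons. Our proofs leave out head-on collisions with parallel polarizations or with exactly opposite velocities, and we do not know whether the finite exceptional set of the fourth result is empty.

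On the compacton question we can offer only a partial answer. The stress $\chi(\vec A_2-\vec A_1^2)+\dot\chi\vec A_1$, where $\chi(\delta)$ solves $\chi+2\delta\chi'=\rho\psi_2'$, is symmetric and has the same power as $\vec T_2$. Its shear traction is $(\chi U_t)_t$, so it carries the same linearly polarized compact waves. Compactly supported motions with $U$, $v$, $\tau$ and $\chi U_t$ of class $C^1$ conserve $\int(\rho\,u\times v+\chi\,U\times U_t)\,dY$. Hence \eqref{rule} holds again for non-parallel polarizations, and in that solid the compact waves are not compactons. For the original RRG stress the question remains open.

\end{document}
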